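# Cutoff and a worst-case trichotomy on arbitrarily rewired random digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random walk on a directed configuration model that evolves by an arbitrary rule preserving the uniform law. The rule may depend on the graph and on its whole past. Suppose that each edge is rewired with conditional probability at most $\alpha\to0$ per step. Then, given the evolution, the walk reaches the stationary distribution of the current digraph in $O(\log n)$ steps, with cutoff at the static entropic time if $\alpha(\log\log n)^2\to0$. From then on, the pair formed by the graph and the walk has the same mixing profile as the graph alone. Suppose instead that only the number of rewired edges is limited, to $n^\gamma$ per step. For the worst possible mixing time we then find three scenarios, depending on the degrees: it is logarithmic with an explicit constant, polynomial with an explicit exponent, or larger than every power of $n$. The main tool is a fractional orientation of small subgraphs, which replaces independence.

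## 1. Introduction

Mixing times on evolving random graphs have mostly been studied for specific mechanisms, such as dynamical percolation [11], random-cluster dynamics [8] and uniform rewiring [2]. Directed graphs add a difficulty: the stationary distribution is not explicit, and it moves with the graph. Caputo and Quattropani [6] overcame this when the whole digraph is resampled at random times, using the independence of successive digraphs. They asked what happens under finer dynamics.

Here we treat all rewiring rules that preserve the law of the digraph. We show that cutoff does not depend on the rule as long as the rule cannot single out edges. We also determine how slow mixing can be when it can.

### 1.1. Directed configuration model

Each vertex $x\in V=[n]$ carries $d_x^+$ tails and $d_x^-$ heads. We assume
$$m=\sum_xd^+_x=\sum_xd_x^-,\qquad 2\le d_x^\pm\le\Delta,$$
with $\Delta$ fixed, and we put $\delta=\min_xd_x^+$. Let $\mathcal C$ be the set of bijections from tails to heads and $\mathbf u$ the uniform law on $\mathcal C$. Each $\sigma\in\mathcal C$ defines a digraph $G(\sigma)$, whose edges we identify with their tails. The random walk leaves a vertex through a uniformly chosen tail, and $P_\sigma$ is its transition matrix.

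With high probability (w.h.p.) as $n\to\infty$, $P_\sigma$ has a unique stationary distribution $\pi_\sigma$. When it does not, we set $\pi_\sigma=\mu_{\rm in}$, where $\mu_{\rm in}(x)=d_x^-/m$. We write $\|\cdot\|$ for total variation distance and $|\mu|$ for the total mass of a measure $\mu$. Constants $c,C$ do not depend on $n$.

### 1.2. Mixing of static digraphs

Define
$$\varphi(x)=\log d_x^+,\qquad H=\sum_x\mu_{\rm in}(x)\varphi(x),\qquad T_{\rm ENT}=\frac{\log n}{H}.$$

**Theorem 1.1** (Bordenave, Caputo and Salez [5]). *For $\beta>0$, $\beta\ne1$ and $t=\lfloor\beta T_{\rm ENT}\rfloor$,*
$$\max_x\big|\,\|P_\sigma^t(x,\cdot)-\pi_\sigma\|-\mathbf 1(\beta<1)\big|\xrightarrow{\ \mathbb P\ }0 .$$

### 1.3. Mixing under diffuse dynamics

A *dynamics* is a process $(\sigma_t)_{t\ge0}$, adapted to a filtration $(\mathcal F_t)$, in which every $\sigma_t$ has law $\mathbf u$. It need not be Markovian or stationary. Given the dynamics, the walk $(X_t)$ makes its step from time $t$ to $t+1$ in $G(\sigma_t)$. Its quenched transition matrix is therefore
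$$Q_{s,t}=P_{\sigma_s}P_{\sigma_{s+1}}\cdots P_{\sigma_{t-1}}.$$
We call the dynamics *$\alpha$-diffuse* if, for every tail $e$ and every $t$,
$$\mathbb P\big(\sigma_{t+1}(e)\ne\sigma_t(e)\mid\mathcal F_t\big)\le\alpha. \tag{1.1}$$
Nothing more is assumed about the new endpoints or the correlations between edges. Here are three examples.

- Full regeneration with probability $\alpha$ per step, as in [6].
- Performing $k$ random transpositions per step, each exchanging the heads of two independent uniform tails. Here $\alpha=2k/m$.
- Performing $k$ local switches per step. A switch picks a uniform edge $x\to x'$ and uniform $i,i'\in[\Delta]$. It exchanges the heads of the $i$-th tail of $x$ and the $i'$-th tail of $x'$, provided both exist and differ from the chosen edge. Each move is an involution of $\mathcal C$, so $\mathbf u$ is preserved. Again $\alpha=2k/m$, but now the moves depend on the graph.

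Our first result concerns
$$\mathcal D_{\sigma,x}(t)=\mathbb E\big[\,\|Q_{0,t}(x,\cdot)-\pi_{\sigma_t}\|\ \big|\ \sigma_0=\sigma\big],$$
regarded as a random variable under $\sigma\sim\mathbf u$.

**Theorem 1.2** (Universality of cutoff). *Consider any sequence of $\alpha$-diffuse dynamics with $\alpha=\alpha_n\to0$, and fix $\varepsilon>0$.*

1. *If $t=t(n)\ge(1+\varepsilon)\log n/\log\delta$, then $\max_x\mathcal D_{\sigma,x}(t)\xrightarrow{\mathbb P}0$.*
2. *Suppose also that $\alpha(\log\log n)^2\to0$, or that all out-degrees are equal. Then the same conclusion holds whenever $t\ge(1+\varepsilon)T_{\rm ENT}$, whereas $\min_x\mathcal D_{\sigma,x}(t)\xrightarrow{\mathbb P}1$ whenever $t\le(1-\varepsilon)T_{\rm ENT}$.*

When $\alpha\log n\to\infty$, almost every edge may be rewired many times before $T_{\rm ENT}$. The cutoff time is nevertheless unchanged.

The theorem also determines the behaviour of the joint process. Let $\nu(\sigma,x)=\mathbf u(\sigma)\pi_\sigma(x)$ and
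$$\mathcal D^{\rm J}_{\sigma,x}(t)=\|\mathbb P_{\sigma,x}((\sigma_t,X_t)\in\cdot)-\nu\|,\qquad \mathcal D^{\rm env}_\sigma(t)=\|\mathbb P_\sigma(\sigma_t\in\cdot)-\mathbf u\|.$$

**Corollary 1.3.** *For all times $t$ covered by the upper bounds in Theorem 1.2,*
$$\max_x\big|\mathcal D^{\rm J}_{\sigma,x}(t)-\mathcal D^{\rm env}_\sigma(t)\big|\xrightarrow{\ \mathbb P\ }0 .$$
*If $(\sigma_t)$ is a Markov chain, every stationary law of $(\sigma_t,X_t)$ with first marginal $\mathbf u$ is at distance $o(1)$ from $\nu$.*

Thus any mixing result for the graph transfers to the joint chain. For instance, with $k=o(m)$ random transpositions per step, the joint chain inherits the cutoff at $m\log m/(2k)$ from [7] and the Poisson profile from [14].

### 1.4. Mixing under arbitrary dynamics

We now drop (1.1). A dynamics has *speed $k$* if $\sigma_t$ and $\sigma_{t+1}$ always differ on at most $k$ tails. The walk need no longer approach $\pi_{\sigma_t}$, so we measure loss of memory by
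$$\bar d(t)=\max_{x,x'}\|Q_{0,t}(x,\cdot)-Q_{0,t}(x',\cdot)\|.$$
Let $T_k$ be the least $t$ such that $\mathbb E\,\bar d(t)\le1/4$ for **every** dynamics of speed $k$.

The *type* of $x$ is the pair $(d_x^-,d_x^+)$. In this part we assume that the set $\mathcal T$ of types does not depend on $n$, and that each type is carried by at least $cn$ vertices. For a type $i=(d^-,d^+)$, $\theta<1$ and $z>0$, define
$$\psi_i(\theta,z)=\frac1\theta\log\frac{d^+-1+z^\theta}{d^+}+\log\frac{d^+}{1+(d^--1)z},\qquad h(\theta)=\max_{z>0}\ \min_{i\in\mathcal T}\psi_i(\theta,z). \tag{1.2}$$
At $\theta=0$ the first term of $\psi_i$ means $(\log z)/d^+$. Put $h_*=h(0)$.

**Theorem 1.4** (Worst-case trichotomy). *Fix $\gamma\in(0,1)$ and let $k=\lfloor n^\gamma\rfloor$.*

1. *If $h_*>0$, then*
$$T_k=\Big(\frac{\gamma}{h_*}+\frac{1-\gamma}{H}+o(1)\Big)\log n .$$
2. *If $h_*\le0$ and $\delta\ge3$, then $h$ has a unique zero $\theta_*\in[0,1)$, and*
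$$T_k=n^{\gamma\kappa+o(1)},\qquad\kappa=\frac{\theta_*}{1-\theta_*}.$$
3. *If $\delta=2$ and some type has $d^-\ne d^+$, then $\log T_k/\log n\to\infty$.*

These scenarios cover all degree sequences except the Eulerian ones with $\delta=2$.

The formulas simplify when $\delta\geq3$ and $\mathcal T$ contains $(D,\delta)$, where $D$ is the largest in-degree. This type then attains the minimum in (1.2) for $z\le1$, and
$$h_*=\frac1\delta\log\frac{(\delta-1)^{\delta-1}}{D-1}.$$
If $h_*<0$, then $\kappa$ is the positive root of $(\delta-1)^{1+\kappa}+(D-1)^{-\kappa}=\delta$.

For example, let half of the vertices have type $(D,d)$ and half have type $(d,D)$. The choices $(D,d)=(4,3)$, $(6,3)$ and $(3,2)$ fall in scenarios 1, 2 and 3 respectively. In all three cases, each snapshot taken alone has cutoff at a time of order $\log n$. For $d$-regular digraphs, $h_*=\frac{d-2}d\log(d-1)$, which is the entropy of the walk on the *undirected* $d$-regular tree.

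The trichotomy has the following interpretation. While the law of the walk occupies fewer than $k$ vertices, the dynamics can place it on any forest of bounded trees. In such a forest a vertex can send one of its edges to a target shared with others, and $h_*$ is the smallest entropy gain per step that can be arranged in this way. If $h_*<0$, the mass is pushed back faster than it spreads, and it escapes only by a large deviation. Once it occupies many more than $k$ vertices, the walk no longer notices the dynamics.

Both theorems rest on four properties of a single random digraph. Call $\sigma$ *$(\eta,c)$-orientable* if, for every set $F$ of at most $cn$ edges, there are $q^+,q^-:F\to[0,1]$ such that for all $e\in F$ and $v\in V$,
$$q^+(e)+q^-(e)=1-\eta,\qquad \sum_{e\in F\text{ leaving }v}q^+(e)+\sum_{e\in F\text{ entering }v}q^-(e)\le1. \tag{1.3}$$

**Proposition 1.5.** *Let $\sigma\sim\mathbf u$.*

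(a) *For every $\eta\in(0,1)$ there is $c\in(0,1)$ such that $\sigma$ is $(\eta,c)$-orientable with probability $1-O(n^{-1/2})$.*

(b) *For every $\varepsilon>0$ there is $A$ such that, for $L=\lceil A\log\log n\rceil$, with probability $1-O(n^{-1/2})$,*
$$\max_x\Big|\frac1L\sum_{j<L}P_\sigma^j\varphi(x)-H\Big|\le\varepsilon .$$

(c) *For every $\varepsilon>0$ there is $M$ such that w.h.p. the set $\{x:1/M\le n\pi_\sigma(x)\le M\}$ has measure at least $1-\varepsilon$, both for $\pi_\sigma$ and for the uniform law on $V$.*

(d) *For all $\varepsilon,M>0$ there is $L$ such that w.h.p. every probability $\mu\le M/n$ satisfies $\|\mu P_\sigma^L-\pi_\sigma\|\le\varepsilon$.*

We prove the two theorems in Sections 2 and 3, assuming Proposition 1.5, and we prove the proposition in Section 4. By a union bound, (a) and (b) hold w.h.p. for $O(\log n)$ snapshots at once, however these are coupled.

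We end with related work and open points. The closest results are those of [6], whose cutoff on double digraphs concerns a single change to an independent digraph, and those of Avena, Güldaş, van der Hofstad, den Hollander and Nagy [3]. The latter treat the annealed non-backtracking walk on undirected graphs, for mechanisms under which crossing a rewired edge mixes the walk. No such assumption is made here.

For undirected graphs with fixed degrees the stationary measure is constant, and Sauerwald and Zanetti [13] bound mixing along arbitrary sequences. Examples of slow mixing caused by varying degrees appear in [4, 13]. Theorem 1.4 shows that for digraphs the slowdown occurs with fixed degrees and typical snapshots, and it locates the threshold. Our relabelling construction is close in spirit to the wave-like chains of Saloff-Coste and Zúñiga [12]. Comparison with trees through $\ell^p$ norms or entropy was used for static expanders by Lubetzky and Peres [9] and by Ozawa [10]; see also [1].

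We do not know whether the condition $\alpha(\log\log n)^2\to0$ can be removed. We have not determined the order of $T_k$ in scenario 3 or in the excluded Eulerian case.

## 2. Cutoff for diffuse dynamics

The symbols $\mathbb P$ and $\mathbb E$ average over both the dynamics and the walk.

### 2.1. Freezing the environment

**Lemma 2.1.** *Condition on $\mathcal F_s$ and on a starting vertex at time $s$. The dynamic walk, the walk on $G(\sigma_s)$ and the walk on $G(\sigma_{s+L})$ can be coupled so that they use the same tails and heads for $L$ steps, with probability at least $1-\alpha L^2$.*

*Proof.* Choose the tails of the three walks with the same independent random variables. Given $\mathcal F_s$, the walk on $G(\sigma_s)$ is independent of the future dynamics. By (1.1), each of its $L$ tails changes partner during $[s,s+L]$ with probability at most $\alpha L$. If none does, the three walks agree. ∎

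### 2.2. A contraction estimate

For $\theta>0$ and a measure $\mu$ on $V$, let
$$\Phi_\theta(\mu)=\sum_x\mu(x)\,(n\mu(x))^\theta .$$

**Lemma 2.2.** *For every $\varepsilon\in(0,1/2)$ there are positive constants $\eta,\theta_0,\alpha_0,L_0$ with the following property. Let $L\ge L_0$, $\alpha L^2\le\alpha_0$ and $\theta=\theta_0/L$. On the event that $\sigma_s$ is $(\eta,c)$-orientable and $\frac1L\sum_{j<L}P^j_{\sigma_s}\varphi\ge H_0$ everywhere, every $\mathcal F_s$-measurable $\mu$ with $|\mu|\le1$ satisfies*
$$\mathbb E\big[\Phi_\theta(\mu Q_{s,s+L})\mid\mathcal F_s\big]\le e^{-\theta_0(H_0-\varepsilon)}\,\Phi_\theta(\mu)+e^3/c. \tag{2.1}$$

*Proof.* Call $x$ *heavy* if $\mu(x)>\Delta^{L+1}/(cn)$. Let $F$ be the set of edges of $G(\sigma_s)$ that can be crossed within $L$ steps from a heavy vertex. Then $|F|\le cn$. Take $q^\pm$ as in (1.3) and extend them by $0$ outside $F$.

Fix a small $a\in(0,1/2)$, let $B=\log(\Delta/a)$, and give each head $f$ the weight
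$$\hat q(f)=(1-a)\,q^-(\sigma_s^{-1}f)+a/\Delta .$$
The weights of the heads at a vertex sum to at most $1$. In any sequence of environments, a trajectory ending at $v$ is recovered backwards from the heads it uses. Hence the products $\hat q(\omega)$ of these weights, over the $L$-step trajectories $\omega$ ending at $v$, also sum to at most $1$.

Hölder's inequality then gives $(\sum_\omega p_\omega)^{1+\theta}\le\sum_\omega p_\omega^{1+\theta}\hat q(\omega)^{-\theta}$ for all $p_\omega\ge0$. Take $p_\omega$ to be the probability of $\omega$ under the initial measure $\mu$, and sum over $v$. We obtain
$$\mathbb E[\Phi_\theta(\mu Q_{s,s+L})\mid\mathcal F_s]\le\sum_x\mu(x)(n\mu(x))^\theta\,\mathbb E_x\big[e^{\theta Y}\mid\mathcal F_s\big], \tag{2.2}$$
where
$$Y=\sum_{j<L}\Big(\log\frac1{\hat q(f_j)}-\varphi(X_{s+j})\Big)$$
and $f_0,\dots,f_{L-1}$ are the heads used by the walk started from $x$ at time $s$. Note that $|Y|\le LB$. If $\theta_0B\le1$, the vertices that are not heavy contribute at most $e(\Delta^{L+1}/c)^\theta\le e^3/c$.

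Now let $x$ be heavy. Consider first the walk on $G(\sigma_s)$ from $x$, with vertices $x_j$ and edges $e_j$ from $x_j$ to $x_{j+1}$. All these edges lie in $F$. Let $r(v)$ be the sum of $q^+$ over the edges leaving $v$. Out-degrees are at least $2$, so (1.3) gives
$$\mathbb E[1-q^-(e_j)]=\mathbb E[q^+(e_j)]+\eta\le\tfrac12\mathbb E[r(x_j)]+\eta,\qquad r(x_{j+1})\le1-q^-(e_j).$$
Since $r(x_0)\le1$, induction yields $\mathbb E[1-q^-(e_j)]\le2^{-j-1}+2\eta$. By concavity of the logarithm,
$$\log\frac1{\hat q(\sigma_s e)}\le(1-q^-(e))B+2a .$$
The mean of $Y$ for this walk is therefore at most $-LH_0+B(1+2\eta L)+2aL$.

By Lemma 2.1, passing to the dynamic walk changes the mean by at most $2LB\alpha_0$. Using $e^u\le1+u+u^2$ for $|u|\le1$, we get
$$\mathbb E_x[e^{\theta Y}\mid\mathcal F_s]\le1+\theta_0\big(-H_0+B/L+2\eta B+2a+2B\alpha_0+\theta_0B^2\big).$$
Choose $a$ small, and then $\eta,\alpha_0,\theta_0$ and $1/L_0$ small. The right side becomes at most $e^{-\theta_0(H_0-\varepsilon)}$, and (2.1) follows. ∎

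The same use of Hölder's inequality with $\hat q=1/\Delta$ shows that, for every $\sigma$,
$$\Phi_\theta(\mu P_\sigma)\le\Delta^\theta\Phi_\theta(\mu). \tag{2.3}$$

### 2.3. The upper bound

We prove slightly more than Theorem 1.2 requires, for use in Section 3.

**Proposition 2.3.** *Let $\alpha\to0$. Set $H_0=\log\delta$, or set $H_0=H$ and assume $\alpha(\log\log n)^2\to0$. Fix $b\in[0,1)$ and $\varepsilon>0$, and let $t=\lceil(1-b+\varepsilon)\log n/H_0\rceil$. Then every $\mathcal F_0$-measurable probability $\mu\le n^{-b}$ satisfies*
$$\mathbb E\|\mu Q_{0,t}-\pi_{\sigma_t}\|\to0.$$

*Proof.* Fix $\varepsilon'>0$, small compared with $\varepsilon$. Let $\mathcal G$ be the event that $\sigma_0,\dots,\sigma_t$ all satisfy Proposition 1.5(a,b) for the parameters used below. Then $\mathbb P(\mathcal G)\to1$. When we iterate (2.1), we insert at each stage the indicator that the snapshots seen so far satisfy these conditions. This bounds expectations restricted to $\mathcal G$.

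*Step 1: spreading to $n^{1-\varepsilon'}$ vertices.* If $H_0=\log\delta$, let $L$ be a large constant. If $H_0=H$, take $L$ from Proposition 1.5(b) with error $\varepsilon'$. In both cases $\alpha L^2\to0$, and Lemma 2.2 applies with contraction factor $e^{-\theta_0(H_0-2\varepsilon')}$.

Let $t_1$ be the first multiple of $L$ above $(1-b)\log n/(H_0-2\varepsilon')$. Since $\Phi_\theta(\mu)\le n^{(1-b)\theta}$, iteration gives
$$\mathbb E[\Phi_\theta(\mu Q_{0,t_1});\mathcal G]\le C.$$
Let $\tilde\mu$ be the restriction of $\mu Q_{0,t_1}$ to the vertices where it is at most $n^{-1+\varepsilon'}$. The expected discarded mass is at most $Cn^{-\theta\varepsilon'}+o(1)$. This tends to $0$, because $\theta\log n\to\infty$.

*Step 2: spreading to order $n$ vertices.* Apply Lemma 2.2 again, now with $\varepsilon=1/3$, $H_0=\log2$ and a constant window. The corresponding exponent $\theta'$ is a constant, and $\Phi_{\theta'}(\tilde\mu)\le n^{\varepsilon'\theta'}$. As $\log2-1/3>1/3$, iteration and (2.3) give
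$$\mathbb E[\Phi_{\theta'}(\tilde\mu Q_{t_1,s});\mathcal G]\le C\qquad\text{for } t_1+4\varepsilon'\log n\le s\le t .$$
We choose $\varepsilon'$ so small that $t_1+5\varepsilon'\log n\le t$.

Remove the entries larger than $M/n$ and redistribute all missing mass uniformly. This shows that, for these $s$, the measure $\mu Q_{0,s}$ is within expected distance $CM^{-\theta'}+o(1)$ of an $\mathcal F_s$-measurable probability bounded by $(M+1)/n$.

*Step 3: identification of the limit.* Fix $\varepsilon''>0$ and $M\ge\Delta$ with $CM^{-\theta'}\le\varepsilon''$. Take $L'$ from Proposition 1.5(d) for $\varepsilon''$ and $M+1$, and let $s=t-L'$. Consider the measures
$$\mu Q_{0,t},\quad \mu Q_{0,s}P_{\sigma_s}^{L'},\quad \pi_{\sigma_s},\quad \mu_{\rm in}P_{\sigma_s}^{L'},\quad \mu_{\rm in}P_{\sigma_t}^{L'},\quad \pi_{\sigma_t}.$$
Consecutive terms are within expected distance $2\varepsilon''+o(1)$. The first and fourth comparisons follow from Lemma 2.1. The others follow from Step 2 and Proposition 1.5(d). Since $\varepsilon''$ is arbitrary, the proof is complete. ∎

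### 2.4. Proof of Theorem 1.2 and Corollary 1.3

For the upper bounds, let $t'=\lceil(1+\varepsilon)\log n/H_0\rceil\le t$, and let $x(\sigma)$ maximise $\mathcal D_{\sigma,x}(t)$. Apply Proposition 2.3 with $b=0$ to the dynamics shifted by $t-t'$, with initial law $Q_{0,t-t'}(x(\sigma_0),\cdot)$. This gives $\mathbb E\max_x\mathcal D_{\sigma_0,x}(t)\to0$. When all out-degrees are equal, $H=\log\delta$ and only $\alpha\to0$ is needed.

For the lower bound we use the following fact. If $t=\Theta(\log n)$ and the initial law is $\mathcal F_0$-measurable, then under the hypotheses of part 2,
$$\frac1t\sum_{j<t}\varphi(X_j)-H\xrightarrow{\ \mathbb P\ }0. \tag{2.4}$$
This is trivial for equal out-degrees. Otherwise, cut time into windows of the length $L$ given by Proposition 1.5(b). Suppose the snapshot at the start of a window satisfies (b) with error $\varepsilon'$. By Lemma 2.1, the conditional mean of the sum over that window is then within $L(\varepsilon'+o(1))$ of $LH$. These sums are $O(L)$ and $t/L\to\infty$, so Azuma's inequality gives (2.4).

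Now let $t\le(1-\varepsilon)T_{\rm ENT}$ and let $x(\sigma)$ minimise $\mathcal D_{\sigma,x}(t)$. The quenched probability of a trajectory is $\exp(-\sum_{j<t}\varphi(X_j))$. By (2.4), applied at time $\lfloor(1-\varepsilon)T_{\rm ENT}\rfloor$, the walk w.h.p. follows a trajectory of probability at least $n^{-1+\varepsilon/2}$. The endpoints of such trajectories form a set of at most $n^{1-\varepsilon/2}$ vertices. Its $\pi_{\sigma_t}$-measure tends to $0$ in probability by Proposition 1.5(c). This proves Theorem 1.2.

For the corollary, replace $X_t$ by a sample from $\pi_{\sigma_t}$. This changes the joint law by at most $\mathcal D_{\sigma,x}(t)$, and the new law is at distance exactly $\mathcal D^{\rm env}_\sigma(t)$ from $\nu$. If we start from a stationary law with first marginal $\mathbf u$, the same replacement produces $\nu$ itself, at a cost of at most $\mathbb E\max_x\mathcal D_{\sigma_0,x}(t)$. ∎

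## 3. Trichotomy for arbitrary dynamics

### 3.1. The function $h$

For a type $i=(d^-,d^+)$,
$$z\,\partial_z\psi_i=\frac{z^\theta}{d^+-1+z^\theta}-\frac{(d^--1)z}{1+(d^--1)z}. \tag{3.1}$$
This has the sign of $1-(d^--1)(d^+-1)z^{1-\theta}$. So the maximum in (1.2) is attained at a point with $(\Delta-1)^{-2}\le z^{1-\theta}\le1$, and $z<1$ if $\delta\ge3$. In particular $h$ is continuous.

The first term of $\psi_i$ is the logarithm of the power mean of order $\theta$ of the $d^+$ numbers $1,\dots,1,z$. For $z\neq1$ it is strictly increasing in $\theta$. We draw two conclusions.

- If $\delta\ge3$, then $h$ is strictly increasing. It is positive near $\theta=1$, as one sees by fixing a small $z$. So $\theta_*$ is well defined in scenario 2.
- A type with $d^+=2$ has $\psi_i\le0$, with equality only if $z=1$. At $z=1$ we have $\psi_i=\log(d^+/d^-)$, and in scenario 3 this is negative for some type. So in scenario 3, $h(\theta)<0$ for all $\theta<1$.

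The next lemma explains the definition of $h$. Fix $\theta<1$ with $\theta\ne0$, let $z\le1$ be a maximiser in (1.2), and put
$$N(\mu)=\sum_x\big(1+(d_x^--1)z\big)^\theta\mu(x)^{1-\theta}.$$

**Lemma 3.1.** *For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $\sigma$ is $(\eta,c)$-orientable and $\mu$ is supported on at most $cn/\Delta$ vertices, then*
$$N(\mu P_\sigma)\ge e^{\theta(h(\theta)-\varepsilon)}N(\mu)\quad\text{if }\theta>0,\qquad N(\mu P_\sigma)\le e^{\theta(h(\theta)-\varepsilon)}N(\mu)\quad\text{if }\theta<0 .$$

*Proof.* Let $F$ be the set of edges leaving the support, and take $q^\pm$ as in (1.3). For $e\in F$ leaving $x$, put
$$p(e)=\mu(x)/d_x^+,\qquad g(e)=q^-(e)+(1-q^-(e))z .$$
The sum of $g$ over the edges of $F$ entering $v$ is at most $1+(d_v^--1)z$. For $\theta\in(0,1)$, Hölder's inequality at each $v$ and the concavity of $u\mapsto u^\theta$ give
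$$N(\mu P_\sigma)\ge\sum_{e\in F}p(e)^{1-\theta}g(e)^\theta\ge\sum_{e\in F}p(e)^{1-\theta}\big(q^-(e)+(1-q^-(e))z^\theta\big).$$
By (1.3), the sum of $q^-$ over the edges leaving a vertex $x$ of the support is at least $d_x^+-1-\eta\Delta$. If $x$ has type $i$, these edges therefore contribute at least
$$\Big(\frac{\mu(x)}{d_x^+}\Big)^{1-\theta}\big(d_x^+-1+z^\theta-O(\eta)\big)=\big(1+(d_x^--1)z\big)^\theta\mu(x)^{1-\theta}\big(e^{\theta\psi_i(\theta,z)}-O(\eta)\big).$$
Since $\psi_i(\theta,z)\ge h(\theta)$, the first claim follows.

For $\theta<0$, Hölder's inequality is reversed, $u\mapsto u^\theta$ is convex and $z^\theta\ge1$. Every inequality above is then reversed, with error $+O(\eta)$, and $e^{\theta\psi_i}\le e^{\theta h(\theta)}$. This gives the second claim. ∎

### 3.2. Upper bounds

We first show that a law spread over many more than $k$ vertices does not feel the dynamics.

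**Lemma 3.2.** *Fix $b\in(\gamma,1)$ and $\varepsilon,A>0$. There are $\Omega_n\subset\mathcal C$ with $\mathbf u(\Omega_n)\to1$ and $\varepsilon_n\to0$ such that, for every sequence of speed $k$ with $\sigma_0\in\Omega_n$,*
$$\|\lambda Q_{s,t}-\pi_{\sigma_0}\|\le\varepsilon_n$$
*for all probabilities $\lambda\le n^{-b}$ and all $0\le s\le t\le A\log n$ with $t-s\ge(1-b+\varepsilon)T_{\rm ENT}$.*

*Proof.* Apply Proposition 2.3 to the constant dynamics, with the worst initial law for each $\sigma_0$. This gives the statement with $P_{\sigma_0}^{t-s}$ in place of $Q_{s,t}$.

Next, apply Lemma 2.2 to the constant dynamics with a constant window, and use (2.3). There is a constant $\theta>0$ such that w.h.p., for all such $\lambda$ and all $j$,
$$\sum_x(\lambda P_{\sigma_0}^j(x))^{1+\theta}\le Cn^{-b\theta}.$$
Let $Z$ be the set of vertices having a tail that changes partner by time $A\log n$. Then $|Z|\le Ak\log n$, and Hölder's inequality gives
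$$\lambda P_{\sigma_0}^j(Z)\le C(|Z|n^{-b})^{\theta/(1+\theta)}\le n^{-c}.$$
So the static walk avoids $Z$ for $A\log n$ steps, except with probability $o(1)$. As long as it does, it coincides with the dynamic walk. ∎

Fix $\gamma<b<b'<1$ and put $K=\lfloor n^{b'}\rfloor$. Start from the unit mass $\mu_0$ at a vertex $x$. Given $\mu_t$, let $\mu_t'$ be its restriction to the $K$ vertices of largest mass, and set
$$\lambda_t=\mu_t-\mu_t',\qquad\mu_{t+1}=\mu_t'P_{\sigma_t}.$$
Then $\mu_t$ is supported on at most $\Delta K$ vertices, $\lambda_t\le1/K$, and
$$Q_{0,t}(x,\cdot)=\mu_t'+\sum_{s\le t}\lambda_sQ_{s,t}. \tag{3.2}$$
We work on the event that $\sigma_0\in\Omega_n$ and that the first $A\log n$ snapshots are orientable as required by Lemma 3.1, where $A$ is a large constant. Its probability tends to $1$ uniformly over all dynamics. All estimates below are uniform in $x$.

**Scenario 1.** Fix a small $\varepsilon>0$ and choose $\theta<0$ with $h(\theta)\ge h_*-\varepsilon$. Lemma 3.1 gives $N(\mu_t')\le Ce^{\theta(h_*-2\varepsilon)t}$. By Hölder's inequality,
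$$|\mu_t'|\le C\big(Ke^{-(h_*-2\varepsilon)t}\big)^{|\theta|/(1+|\theta|)}.$$
This is $o(1)$ at time $t_0=\lceil b'\log n/(h_*-3\varepsilon)\rceil$.

Among $\lambda_0,\dots,\lambda_{t_0}$, those of mass less than $(\log n)^{-2}$ have total mass $o(1)$. The others are bounded by $n^{-b}$ after normalisation. By (3.2) and Lemma 3.2,
$$\|Q_{0,t}(x,\cdot)-\pi_{\sigma_0}\|=o(1)\qquad\text{for }t=t_0+\lceil(1-b+\varepsilon)T_{\rm ENT}\rceil .$$
Letting $b,b'\downarrow\gamma$ and $\varepsilon\downarrow0$ proves the upper bound.

**Scenario 2.** Fix $\theta\in(\theta_*,1)$, so that $h(\theta)>0$. By Lemma 3.1 there is a constant $a>0$ with $N(\mu_{t+1})\ge e^{2a}N(\mu_t')$. Let $s$ be the first time at which $N(\mu_s')<e^{-a}N(\mu_s)$.

Before time $s$, the quantity $N(\mu_t)$ grows by a factor at least $e^a$ per step. It starts from $N(\mu_0)\ge1$ and never exceeds $CK^\theta$. Hence $s=O(\log n)$ and $N(\mu_s)\ge1$.

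Let $u=\max_v\lambda_s(v)$. The measure $\mu_s'$ has $K$ entries of size at least $u$, so
$$C|\lambda_s|^{1-\theta}K^\theta\ \ge\ N(\lambda_s)\ \ge\ (1-e^{-a})N(\mu_s)\ \ge\ (1-e^{-a})\max\{1,Ku^{1-\theta}\}.$$
The first inequality is Hölder's. It follows that
$$|\lambda_s|\ge p_n:=cK^{-\theta/(1-\theta)},\qquad \lambda_s/|\lambda_s|\le C/K\le n^{-b}.$$

By (3.2) and Lemma 3.2, at time $t=\lfloor A\log n\rfloor$ every row of $Q_{0,t}$ dominates $p_n$ times a probability within distance $1/4$ of $\pi_{\sigma_0}$. Therefore $\bar d(t)\le1-p_n/2$.

The same bound holds for every block of $t$ steps that satisfies the shifted version of our event. By Markov's inequality, w.h.p. at least half of the first $\lceil p_n^{-1}\log n\rceil$ blocks do. The distance $\bar d$ is submultiplicative over blocks, so $T_k=O(p_n^{-1}\log^2n)$. Letting $b'\downarrow\gamma$ and $\theta\downarrow\theta_*$ gives $T_k\le n^{\gamma\kappa+o(1)}$.

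### 3.3. Construction of traps

A *pattern* consists of a finite set $W$, each element of which has a type in $\mathcal T$, and a bipartite forest between two copies of $W$. We call the two copies *senders* and *receivers*. Each sender has degree $0$ or exactly its $d^+$, and each receiver has degree at most its $d^-$. The *pattern walk* $(\xi_t)$ moves from $w$ to a uniform neighbour of the sender $w$, and it stops if there is none.

Although the forest has no cycles, the pattern walk can be recurrent. We show that a dynamics can simulate it.

**Lemma 3.3.** *Consider patterns with $|W|\le k/(8\Delta)$ whose trees have bounded size. There are a stationary dynamics of speed $k$ and random injections $j_t:W\to V$ with the following property. W.h.p., for every $w\in W$, the quenched walk from $j_0(w)$ has the law of $(j_t(\xi_t))_t$ with $\xi_0=w$, until $\xi$ stops.*

*Proof.* An *embedding* in $\sigma$ is a pair $(\iota,\iota')$ of type-preserving injections $W\to V$ such that $\iota(w)\to\iota'(w')$ is an edge of $G(\sigma)$ for every edge $(w,w')$ of the forest.

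An embedding exists w.h.p. Indeed, every type has positive frequency, so by the usual first and second moment computation each fixed typed tree has order $n$ copies in the bipartite graph of $\sigma$. Each copy meets $O(1)$ others and $|W|=o(n)$, so disjoint copies can be chosen greedily.

For any two type-preserving injections $\iota,j$, choose a type-preserving permutation $g_{\iota,j}$ of $V$ that satisfies $g_{\iota,j}\circ\iota=j$ and moves only points of $\iota(W)\cup j(W)$. Make these choices so that $g_{j,\iota}=g_{\iota,j}^{-1}$. Such permutations act on tails and on heads through a fixed numbering at each vertex.

Sample $\sigma\sim\mathbf u$, a uniform embedding $(\iota,\iota')$, and independent uniform type-preserving injections $j_0,j_1,\dots$. Define
$$\sigma_t=g_{\iota',j_{t+1}}\circ\sigma\circ g_{\iota,j_t}^{-1}.$$
If there is no embedding, put $\sigma_t=\sigma$.

The pair $(j_t,j_{t+1})$ is an embedding in $\sigma_t$, which gives the claim about the walk. Each $\sigma_t$ differs from $\sigma$ on at most $4\Delta|W|$ tails, which gives the speed. Finally, the map
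$$(\sigma,\iota,\iota',j_t,j_{t+1})\mapsto(\sigma_t,j_t,j_{t+1},\iota,\iota')$$
is an involution. It preserves probabilities, because $\sigma$ and $\sigma_t$ have the same number of embeddings. Hence $\sigma_t\sim\mathbf u$. ∎

We now build patterns that match Lemma 3.1. Fix $\theta\in[0,1)$ and put $\zeta=\theta/(1-\theta)$. For a random variable $Z$, write $\langle Z\rangle=\zeta^{-1}\log\mathbb Ee^{\zeta Z}$ if $\zeta>0$, and $\langle Z\rangle=\mathbb EZ$ if $\zeta=0$.

**Lemma 3.4.** *Let $h'>h(\theta)$. There is $C$ such that for every $K\ge C$ there are a pattern with $|W|\le CK$ and trees of size at most $C$, and a function $U:W\to[0,\infty)$ with $\min U\le C$, having the following property. From any $w$ with $U(w)\le\log K$ the walk does not stop, $|U(\xi_1)-U(w)|\le C$, and*
$$\langle U(\xi_1)\rangle\le U(w)+h'\qquad\text{if }U(w)\ge C. \tag{3.3}$$

*Proof.* *Step 1: a finite forest.* Let $z$ be a maximiser in (1.2). The derivatives (3.1) of the types attaining the minimum cannot all have the same strict sign. So some convex combination of them, with weights $p_i$, vanishes. Keep only the types with $p_i>0$, and set
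$$s_i=\frac{p_i}{d_i^+-1+z^\theta},\qquad r_i=\frac{p_i}{1+(d_i^--1)z},\qquad\varrho=z^{1-\theta}.$$
The vanishing of the combination, together with $\sum_ip_i=1$, gives
$$\sum_is_i=\varrho\sum_ir_i(d_i^--1),\qquad\sum_is_i(d_i^+-1)=\sum_ir_i. \tag{3.4}$$

For $0\le j\le R$, put $\lceil Mr_i\varrho^{-j}\rceil$ receivers of type $i$ in layer $j$. For $1\le j\le R$, also put $\lfloor Ms_i\varrho^{-j}\rfloor$ senders of type $i$ there. Join each sender of layer $j$ to $d^+-1$ *children* among the receivers of layer $j$, and to one *parent* among the receivers of layer $j-1$. By (3.4), this can be done so that each receiver is a child at most once and a parent at most $d^--1$ times. The result is a forest.

Give the receivers of layer $j$ the potential $V=j\log(1/\varrho)$. Give a sender of type $i$ in that layer the potential
$$V=j\log(1/\varrho)+\log(s_i/r_i)+h(\theta)-h'.$$
We have $\varrho^\zeta=z^\theta$ and $\psi_i(\theta,z)=h(\theta)$. So for a uniform neighbour $w'$ of this sender,
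$$\langle V(w')\rangle=j\log\frac1\varrho+\frac1\zeta\log\frac{d_i^+-1+z^\theta}{d_i^+}=j\log\frac1\varrho+h(\theta)+\log\frac{s_i}{r_i},$$
where the middle expression is read as a limit when $\theta=0$. Thus every sender $w$ satisfies
$$\langle V(w')\rangle\le V(w)+h'. \tag{3.5}$$

As $M\to\infty$, the sum of $e^{-V}$ over the senders of type $i$ is asymptotic to $MRr_ie^{h'-h(\theta)}$. Over the receivers of type $i$ it is asymptotic to $M(R+1)r_i$. Fix $R$ and then $M$ so large that, for each type $i$ in use,
$$\sum_{\text{senders of type }i}e^{-V}>\sum_{\text{receivers of type }i}e^{-V}. \tag{3.6}$$
Round the potentials to multiples of a small $\tau>0$, upwards for senders and downwards for receivers. Then add a common multiple of $\tau$ to make them nonnegative. Both (3.5) and (3.6) remain true.

*Step 2: copies at all scales.* Let $\ell_*=\lceil\tau^{-1}\log K\rceil$. For $0\le\ell\le\ell_*$, take $\lceil e^{\tau\ell}\rceil$ copies of the forest with all potentials raised by $\tau\ell$. The total size is $O(K)$.

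Let $v\in\tau\mathbb Z$ with $\max V\le v\le\tau\ell_*$. The numbers of senders and of receivers of type $i$ with potential $v$ are $e^v$ times the two sides of (3.6), up to $O(1)$. So there is a constant $v_0$ such that, at each level $v_0\le v\le\tau\ell_*$, senders outnumber receivers of the same type by at least $ce^v$.

Identify each receiver at these levels with a distinct sender of the same type and potential. Only $O(1)$ receivers lie below $v_0$. Identify them with spare senders of the same types at a sufficiently large constant level.

The identified pairs and the remaining senders and receivers form $W$. Let $U(w)$ be the potential of the sender in $w$, or that of the receiver if $w$ contains no sender. The latter case occurs only above $\log K$. The potential is preserved by all identifications except those below $v_0$, so (3.5) gives (3.3). The other assertions are clear from the construction. ∎

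### 3.4. Lower bounds

Take $K=\lfloor ck\rfloor$, with $c$ so small that Lemma 3.3 applies to two disjoint copies of the pattern. Start the pattern walk from a point with $U\le C$.

**Scenarios 2 and 3.** Let $\theta\in(0,1)$ satisfy $h(\theta)<0$, and apply Lemma 3.4 with $h'=0$. Until $U$ exceeds $\log K$, the expectation of $e^{\zeta U(\xi_t)}$ increases by at most a constant per step. So $U$ exceeds $\log K$ by time $t$ with probability at most $C(1+t)K^{-\zeta}$.

Realise two disjoint copies $W_1,W_2$ of the pattern by Lemma 3.3, and start one walk in each. With the above exceptional probability, the walks stay in the disjoint sets $j_t(W_1)$ and $j_t(W_2)$. Therefore
$$\mathbb E\,\bar d(t)\ge1-C(1+t)K^{-\zeta}-o(1),$$
and $T_k\ge ck^\zeta$. In scenario 2 let $\theta\uparrow\theta_*$; if $\theta_*=0$ there is nothing to prove. In scenario 3 let $\theta\uparrow1$.

**Scenario 1.** Apply Lemma 3.4 with $\theta=0$ and $h'>h_*$. Fix a small $\varepsilon>0$ and let $t_0=\lfloor(1-\varepsilon)\log K/h'\rfloor$. Stop the pattern walk when $U$ exceeds $\log K$, and let $(M_t)$ be the martingale part of $U(\xi_t)$. Applying (3.3) after the last visit to $\{U\le C\}$ gives
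$$U(\xi_t)\le2C+h't+2\max_{s\le t}|M_s|.$$
The increments are bounded, so by Doob's inequality w.h.p. $U(\xi_t)\le\log K$ for all $t\le t_0$.

Run the dynamics of Lemma 3.3 until time $t_0$ and keep it constant afterwards. Then w.h.p. $X_{t_0}\in j_{t_0}(W)$, a set of $O(n^\gamma)$ vertices. Put
$$t=t_0+\lfloor(1-\gamma-2\varepsilon)T_{\rm ENT}\rfloor.$$
By (2.4), the trajectory between $t_0$ and $t$ has, w.h.p., quenched probability at least $n^{-(1-\gamma-\varepsilon)}$. Hence one row of $Q_{0,t}$ has mass $1-o(1)$, in probability, on a set $S$ of $O(n^{1-\varepsilon})$ vertices.

On the other hand, apply Lemma 3.2 to the uniform initial law, with $b$ close to $1$. Together with Proposition 1.5(c), it shows that the average row of $Q_{0,t}$ gives mass $o(1)$ to $S$. So $\bar d(t)\to1$ in probability. Letting $h'\downarrow h_*$ and $\varepsilon\downarrow0$ completes the proof of Theorem 1.4. ∎

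## 4. Properties of a typical digraph

We now prove Proposition 1.5, writing $P=P_\sigma$ and $\pi=\pi_\sigma$.

### 4.1. Proof of (a)

By the max-flow min-cut theorem, (1.3) has a solution provided that every $F'\subset F$ touches at least $(1-\eta)|F'|$ vertices. If this fails for some $F'$ of size at most $cn$, then some set of $s\le cn$ vertices spans at least $j=\lfloor(1+\eta)s\rfloor+1$ edges. For a given $s$, the probability of this is at most
$$\binom ns\,2^{\Delta s}\Big(\frac{\Delta s}{n}\Big)^j\le(e\Delta2^\Delta)^s\Big(\frac{\Delta s}n\Big)^{j-s}.$$
We have $j-s\ge\frac12+\frac{\eta s}2$. For $c$ small, the bound is therefore at most $2^{-s}(\Delta s/n)^{1/2}$. Summing over $s$ proves (a).

### 4.2. Proof of (b)

The reduction to tree-like starting points follows [5]. Let $\ell=\lceil2\log_2\log n\rceil$. Call a vertex *nice* if the edges leaving the vertices at distance less than $\ell$ from it form a tree.

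Fix $v$ and reveal the first $\ell-1$ generations of its out-neighbourhood. If they form a tree, then $P^\ell\varphi(v)$ is a weighted average of $\varphi$ over the endpoints of $n^{o(1)}$ unmatched tails, with weights at most $2^{-\ell}$. Reveal these tails one at a time. Each value of $\varphi$ has conditional mean $H+o(1)$, so by Azuma's inequality a deviation larger than $\varepsilon/4$ has probability at most $2e^{-c\log^2n}$. Hence, with probability $1-O(1/n)$,
$$|P^\ell\varphi(v)-H|\le\varepsilon/4\qquad\text{for all nice }v .$$

Next, explore the out-neighbourhood of a vertex $x$ to depth $2\ell$. This reveals $n^{o(1)}$ edges, and each hits an already discovered vertex with conditional probability $n^{-1+o(1)}$. So with probability $1-n^{-1+o(1)}$, for every $x$ the explored graph is a tree directed away from $x$ plus at most one extra edge.

In such a graph, at most two paths of length $\ell$ lead from $x$ to a given vertex. Moreover, a vertex within distance $\ell$ of $x$ that is not nice must lie on the tree path from $x$ to the extra edge. So the walk from $x$ is at a nice vertex at time $\ell$, except with probability at most $4\ell2^{-\ell}$.

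It follows that $|P^j\varphi-H|\le\varepsilon/2$ everywhere for $j=2\ell$, and hence for all $j\ge2\ell$. Any $L\ge4\ell\log\Delta/\varepsilon$ now satisfies (b).

### 4.3. Proof of (c)

We use [5, Theorem 4], which states the following. The $1$-Wasserstein distance between the empirical law of $(n\pi(x))_{x\in V}$ and the law of
$$M_\star=\frac nm\sum_{j=1}^{d_I^-}Z_j$$
tends to $0$ in probability. Here $I$ is a uniform vertex, and the $Z_j$ are independent copies of the nonnegative, square-integrable, mean-one solution of
$$Z\overset{\rm law}=\frac1{d_J^+}\sum_{j=1}^{d_J^-}Z_j,\qquad\mathbb P(J=x)=\frac{d_x^+}m .$$

Squaring this equation gives $\mathbb EZ^2\le\frac12\mathbb EZ^2+\Delta^2$. So $M_\star$ is bounded in $L^2$, and by the Paley–Zygmund inequality $\mathbb P(Z\le1/2)$ is bounded away from $1$. Since $d^-_J\ge2$, the equation also gives
$$\mathbb P(Z\le u/\Delta)\le\mathbb P(Z\le u)^2.$$
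Iterating, and using $M_\star\ge Z_1/\Delta$, we see that $\mathbb P(M_\star\le u)\to0$ as $u\to0$, uniformly in $n$. These two tail bounds and the Wasserstein convergence imply (c).

### 4.4. Proof of (d)

We need an expansion property involving two consecutive steps. Given sets $A_0,A_1,A_2\subset V$, call an edge $x\to x'$ *consistent* if
$$\mathbf 1_{A_2}(x)=\mathbf 1_{A_1}(x')\qquad\text{and}\qquad\mathbf 1_{A_1}(x)=\mathbf 1_{A_0}(x').$$

**Lemma 4.1.** *For every $a\in(0,1/2)$ there is $\tau>0$ such that w.h.p. every triple with $an\le|A_1|\le(1-a)n$ has more than $\tau n$ inconsistent edges.*

*Proof.* Colour the tails at $x$ with $(\mathbf 1_{A_2}(x),\mathbf 1_{A_1}(x))$ and the heads at $x$ with $(\mathbf 1_{A_1}(x),\mathbf 1_{A_0}(x))$. An edge is consistent exactly when its tail and head have the same colour. Let $p^+$ and $p^-$ be the empirical laws of the colours of tails and heads, and let $\mathcal H$ denote Shannon entropy.

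If at most $\tau n$ edges are inconsistent, then $\|p^+-p^-\|\le\tau$. Choosing the exceptional tails and heads and matching the others within colours, we bound the probability of this event by
$$\Big(\sum_{j\le\tau n}\binom mj\Big)^2\,4^{\tau n}\,\frac{\prod_{\chi}(mp^+_\chi)!}{m!}\le\exp\Big(-\frac m2\mathcal H(p^+)-\frac m2\mathcal H(p^-)+\epsilon(\tau)n+o(n)\Big).$$
The product runs over the four colours, and $\epsilon(\tau)\to0$ as $\tau\to0$.

Let $\rho$ be the empirical law of $(\mathbf 1_{A_0},\mathbf 1_{A_1},\mathbf 1_{A_2})$ over the vertices, with marginals $\rho_{01},\rho_{12},\rho_1$. By Gibbs' inequality and $d_x^+\ge2$,
$$n\mathcal H(\rho_{12})\le\sum_x\log\frac1{p^+(\text{colour of the tails at }x)}\le\frac m2\mathcal H(p^+).$$
In the same way, $n\mathcal H(\rho_{01})\le\frac m2\mathcal H(p^-)$. Submodularity of entropy gives
$$\mathcal H(\rho_{01})+\mathcal H(\rho_{12})\ge\mathcal H(\rho)+\mathcal H(\rho_1).$$

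There are polynomially many laws $\rho$, and at most $e^{n\mathcal H(\rho)}$ triples for each. The union bound is therefore at most
$$\exp\big(-n\min\mathcal H(\rho_1)+\epsilon(\tau)n+o(n)\big).$$
The condition on $|A_1|$ keeps $\mathcal H(\rho_1)$ bounded away from $0$, so this tends to $0$ when $\tau$ is small. ∎

Now let $g:V\to[0,1]$ and put $g_j=P^jg$. By stationarity,
$$\mathcal E_j:=\sum_{x,x'}\pi(x)P(x,x')\big(g_j(x')-g_{j+1}(x)\big)^2=\pi(g_j^2)-\pi(g_{j+1}^2).$$
These terms sum to at most $1$. So some $j\le L-2$ satisfies $\mathcal E_j+\mathcal E_{j+1}\le2/(L-1)$. By (c), for any $\epsilon_1>0$ we can choose $L$ so large that w.h.p., for every $g$ and the corresponding $j$,
$$\sum_{\text{edges }x\to x'}\big(|g_{j+1}(x)-g_j(x')|+|g_{j+2}(x)-g_{j+1}(x')|\big)\le\epsilon_1n .$$

Consider the level sets $A_i(u)=\{g_{j+i}>u\}$. The integral over $u\in[0,1]$ of the number of inconsistent edges is at most $\epsilon_1n$. By Lemma 4.1, the proportion $|A_1(u)|/n$ lies in $[a,1-a]$ only for a set of $u$ of measure at most $\epsilon_1/\tau$. Consequently
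$$\frac1{n^2}\sum_{x,x'}|g_{j+1}(x)-g_{j+1}(x')|=\int_0^12\,\frac{|A_1(u)|}n\Big(1-\frac{|A_1(u)|}n\Big)\,du\le2a+\frac{\epsilon_1}\tau .$$
The right side can be made arbitrarily small by choosing first $a$ and then $\epsilon_1$.

By (c), $\operatorname{Var}_\pi(g_{j+1})$ is then arbitrarily small, and so is $\operatorname{Var}_\pi(g_L)\le\operatorname{Var}_\pi(g_{j+1})$. Since $\pi(g_L)=\pi(g)$, one more application of (c) shows that, for $L$ large enough, w.h.p. and for all $g$,
$$\frac1n\sum_x|g_L(x)-\pi(g)|\le\frac\varepsilon M .$$
For every probability $\mu\le M/n$ this gives $|\mu P^Lg-\pi(g)|\le\varepsilon$, which is (d). ∎
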